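\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\title[Mass flow and abelianization]{Mass flow and the abelianization of groups of volume-preserving diffeomorphisms of noncompact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{lemA1}{Lemma A.1}
\newtheorem*{lemA2}{Lemma A.2}

\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\fil}{fill}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{abstract}
Let $\omega$ be a volume form on a connected open manifold $M$ of dimension at least three. No condition is imposed on the topology of $M$ or on the volumes of its ends. We compute the abelianization of the identity component $\D(M;\omega)_1$ of the group of $\omega$-preserving diffeomorphisms. The trajectories of an isotopy define a class in the first homology $H_1^\omega(M)$ of the locally finite real chains which are summable near each end of finite volume. We show that the resulting homomorphism on homotopy classes of isotopies is surjective and has perfect kernel. Consequently the kernel of the flux is perfect whenever all ends have infinite volume, and if in addition $H^1(M;\R)=0$, the abelianization is the end charge homomorphism. Ends of finite volume can carry further invariants. On the Whitehead manifold, $\D(M;\omega)_1$ is perfect if and only if the volume is infinite.
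\end{abstract}

\maketitle

\section{Introduction}

This article concerns the homomorphisms from groups of volume-preserving diffeomorphisms of noncompact manifolds to abelian groups. The classical examples, the end charge and the flux, record the homology class of the mass carried by an isotopy. We refine them so as to remember that only a finite mass is available near an end of finite volume, and prove that the refined homomorphism is the abelianization (Theorem~\ref{main}). We then show that it reduces to the flux under a mild condition on the ends (Corollary~\ref{flux}), but not in general (Theorem~\ref{wh}).

Throughout, $M$ is a noncompact connected oriented $C^\infty$ $n$-manifold without boundary, $n\ge3$, and $\omega$ is a positive volume form on $M$. Let $\D(M;\omega)_1$ be the path-component of $id_M$ in the group of $\omega$-preserving diffeomorphisms, with the compact-open $C^\infty$-topology. Let $\G(M;\omega)$ be the group of homotopy classes of paths in $\D(M;\omega)_1$ starting at $id_M$.

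The end charge homomorphism $c^\omega:\D(M;\omega)_1\to\mathcal S(M;\omega)$ of S.~Alpern and V.\,S.~Prasad \cite{AP} measures the mass sent toward the ends. T.~Yagasaki \cite{Ya} constructed a continuous section of $c^\omega$, so that the group is homeomorphic to the product of $\ker c^\omega$ and a vector space. The corresponding algebraic question is what else a homomorphism can measure. The end charge is a part of the flux homomorphism
\[ {\rm Flux}:\G(M;\omega)\to H^{n-1}(M;\R). \]
For compactly supported diffeomorphisms, W.~Thurston showed that the kernel of the flux is perfect (see \cite[Chapter 5]{Ba}). For arbitrary supports the basic results are due to D.~McDuff. She proved that $\D(\R^n;\omega)_1$ is perfect, whether the volume is finite or infinite \cite{Mc1}, and studied the flux on interiors of compact manifolds \cite{Mc2}. We know of no earlier computation for manifolds of infinite topological type.

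An \emph{$\omega$-finite region} is a closed set $C\subset M$ with compact frontier and $\omega(C)<\infty$. A locally finite real singular chain $\sum m_\sigma\sigma$ is called \emph{$\omega$-finite} if
\[ \textstyle\sum_{\sigma\text{ meets }C}|m_\sigma|<\infty\qquad\text{for every $\omega$-finite region $C$.} \]
These chains form a complex, whose first homology we denote by $H_1^\omega(M)$. It depends on $\omega$ only through the set of ends of finite volume. If there is no such end, it is the locally finite homology $H_1^{lf}(M;\R)\cong H^{n-1}(M;\R)$. If $\omega(M)<\infty$, the $\omega$-finite chains are the locally finite $\ell^1$-chains used by M.~Gromov \cite{Gr} to define simplicial volume.

The trajectories $t\mapsto f_t(x)$ of an isotopy, each regarded as one singular simplex and weighted by $\omega$, define a homomorphism (Section 2.3)
\[ \Phi^\omega:\G(M;\omega)\to H_1^\omega(M). \]
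Let $\B(M;\omega)$ be the normal subgroup of $\G(M;\omega)$ generated by the isotopies supported in locally finite disjoint unions of balls.

\begin{theorem}\label{main}
{\rm (1)} The homomorphism $\Phi^\omega$ is surjective.

{\rm (2)} $\ker\Phi^\omega=\B(M;\omega)$, and this group is perfect.

\noindent Hence the abelianizations are
\[ \G(M;\omega)^{ab}\cong H_1^\omega(M),\qquad \D(M;\omega)_1^{ab}\cong H_1^\omega(M)\big/\Phi^\omega\big(\pi_1\D(M;\omega)_1\big). \]
\end{theorem}

To compare $\Phi^\omega$ with the flux, consider the following condition.
\begin{itemize}
\item[(S)] For each $\omega$-finite region $C$ there is a compact set $K$ such that every loop in $C-K$ extends to a proper map $S^1\times[0,\infty)\to C$.
\end{itemize}
It holds for every $M$ whose ends all have infinite volume. It also holds if each end of finite volume has a collar neighborhood.

\begin{cor}\label{flux} Suppose {\rm (S)} holds.
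\begin{itemize}
\item[(1)] The kernel of ${\rm Flux}$ is perfect, and so it is the commutator subgroup of $\G(M;\omega)$.
\item[(2)] If $H^1(M;\R)=0$, then the kernel of $c^\omega$ in $\D(M;\omega)_1$ is perfect and $\D(M;\omega)_1^{ab}\cong\mathcal S(M;\omega)$.
\end{itemize}
\end{cor}

Without (S) the analogue of Thurston's theorem is false in every dimension. In the following examples the flux and the end charge vanish identically.

\begin{theorem}\label{wh}
Suppose $M$ is the contractible $3$-manifold of Whitehead, or the one-ended connected sum $X\#X\#\cdots$ of copies of a closed oriented $n$-manifold with $\pi_1X=\mathbb Z/3$.
\begin{itemize}
\item[(1)] If $\omega(M)=\infty$, then $\D(M;\omega)_1$ is perfect.
\item[(2)] If $\omega(M)<\infty$, then $\D(M;\omega)_1$ has a homomorphism onto $\R^{\mathbb N}/\ell^\infty$.
\end{itemize}
\end{theorem}

The assumption $n\ge3$ cannot be dropped, since the group of a plane of finite area is not perfect \cite{CHS}.

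The definition of $\Phi^\omega$ combines the mass flow of A.~Fathi \cite{Fa} with Thurston's measure chains \cite{Th}. It is dual to L.~Polterovich's averaging of quasimorphisms along trajectories \cite{Po}. A sequence of quasimorphisms escaping to infinity, as in the proof of Theorem~\ref{wh}, was used by G.~Domat \cite{Do} for mapping class groups of surfaces of infinite type.

Section 2 collects preliminaries and defines $\Phi^\omega$. In Section 3 we replace a volume-preserving diffeomorphism of a compact manifold by a transfer of mass along a graph and factor it, with estimates depending only on $n$ (Theorem~\ref{fact}). In Section 4 we apply this to infinitely many pieces of $M$ at once and prove the results above. The Appendix proves a fragmentation estimate which does not involve volume.

\section{Preliminaries}

\subsection{Conventions} \mbox{}

The letter $N$ denotes a compact connected oriented $n$-manifold, possibly with boundary. \emph{The word ``bounded'' and the symbol $O(\cdot)$ refer to constants depending only on $n$.} A ball is a smoothly embedded closed $n$-disk, and corners are rounded tacitly. A finite disjoint union of balls in $\Int N$ lies in the interior of one ball. Any compact subset of $\Int N$ has a \emph{colored cover}: a cover by the interiors of finitely many arbitrarily small balls of $n+1$ colors, such that balls of the same color are disjoint. (Thicken the handles of a fine triangulation.) A family of sets is \emph{discrete} if it is locally finite and pairwise disjoint.

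Isotopies are smooth and start at the identity. Let $\G(M)$ be the group of isotopies of $M$ modulo homotopy with fixed end points. It acts on points and forms through time-one maps. By \cite[Corollary 4.1, Remark 4.2]{Ya}, $\D(M;\omega)_1$ is the stabilizer of $\omega$ in the path-component of $id_M$ in the full diffeomorphism group, and is a strong deformation retract of this component. After smoothing paths, we may therefore identify $\G(M;\omega)$ with the stabilizer of $\omega$ in $\G(M)$. Thus only the time-one map of an isotopy is required to preserve $\omega$.

The group $\G(N)$ is defined in the same way, using isotopies and homotopies supported in $\Int N$. For an open set $U\subset\Int N$, the subgroup $\G(U)$ consists of the classes of isotopies with compact support in $U$. The stabilizers of a volume form $\mu$ are written $\G(N;\mu)$ and $\G(U;\mu)$. For a disconnected compact manifold we take the product over its components. If compact $n$-submanifolds $N_i\subset M$ are locally finite and have disjoint interiors, the infinite product is a homomorphism $\prod_i\G(N_i)\to\G(M)$.

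An element of $\G(N)$ is \emph{elementary} if it lies in $\G(\Int B)$ for a ball $B\subset\Int N$.

\begin{prop}\label{smooth}
There is a number $r$, depending only on $n$, such that every element of $\G(N)$ is a product of $r$ elementary elements.
\end{prop}

For odd $n$, estimates of this kind come from \cite{BIP,Ts1}. For even $n\ge6$ the estimates in \cite{Ts2,FRY} depend on $N$. Since $M$ may have infinitely many different pieces, we need independence of $N$, and a proof is given in the Appendix.

\begin{lemma}\label{ext}
Suppose $U\subset\Int N$ is open, $A\subset U$ is a finite disjoint union of balls, and $f\in\G(N)$ satisfies $f(A)\subset U$. If the trajectory of the center of each ball is homotopic in $N$, with fixed end points, to a path in $U$, then $f\in\G(U)\cdot\G(\Int N-A)$.
\end{lemma}

\begin{proof}
Enlarge $A$ slightly. The space of embeddings of $A$ in a manifold is weakly equivalent to a bundle of frames over an ordered configuration space. The diagonals have codimension $n\ge3$, so paths and their homotopies can be pushed off them. Hence the path $f_t|_A$ is homotopic to a path of embeddings in $U$. Extend the latter to $g\in\G(U)$. Extending the homotopy as well, we see that $g^{-1}f$ is represented by an isotopy fixing $A$ pointwise.
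\end{proof}

\subsection{Volume forms and ends} \mbox{}

We use Moser's theorem \cite{Mo} in the following form. If $\mu-\mu'$ has compact support in $U$ and has integral zero on each component of $U$, then $g_*\mu=\mu'$ for some $g\in\G(U)$. We also use the classical fragmentation lemma \cite[Chapter 5]{Ba}: an element of $\G(N;\mu)$ whose flux in $H_c^{n-1}(\Int N;\R)$ vanishes is a finite product of elementary elements of $\G(N;\mu)$.

The space $\mathcal S(M;\omega)$ consists of the finitely additive real functions on the clopen sets of ends which vanish on the set of all ends and on clopen sets of ends of finite volume. If $C$ is closed with compact frontier and $E_C$ is its set of ends, then
\[ c^\omega_f(E_C)=\omega(C-f(C))-\omega(f(C)-C). \]

\begin{theorem}[{\cite{GS}, \cite[Theorem 1.1, Corollary 1.2]{Ya}}]\label{ya}
{\rm (1)} Suppose two volume forms on a connected oriented manifold, possibly with boundary, have the same total volume and the same ends of finite volume. Then one is carried to the other by a diffeomorphism isotopic to the identity relative to the boundary.

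{\rm (2)} The homomorphism $c^\omega:\D(M;\omega)_1\to\mathcal S(M;\omega)$ is surjective.
\end{theorem}

By an \emph{exhaustion} we mean compact $n$-submanifolds $L_k\subset\Int L_{k+1}$ with union $M$ and $L_k=\emptyset$ for $k\le0$, subject to two conditions. Put $M[a,b]={\rm cl}(L_b-L_a)$ and $M[a,\infty]={\rm cl}(M-L_a)$. For $a\ge0$ and each component $A$ of $M[a,\infty]$ we require:
\begin{itemize}
\item[(E1)] $A$ is noncompact and $A\cap L_b$ is connected for all $b>a$;
\item[(E2)] if $\omega(A)=\infty$, then $\omega(A\cap L_{a+1})\ge1$.
\end{itemize}
Exhaustions exist (cf.\ \cite[Section 3.3]{Ya}), and subsequences of exhaustions are exhaustions.

\subsection{Measure chains and the homomorphism $\Phi^\omega$} \mbox{}

A closed set of singular simplices, in the uniform topology, is \emph{proper} if those meeting any given compact set form a compact set. A \emph{measure chain} is a signed Radon measure on a proper set of simplices. Its boundary is the alternating sum of its images under the face maps. It is \emph{$\omega$-finite} if it has finite variation on the simplices meeting any given $\omega$-finite region. We write $|c|$ for the total variation of $c$. For a measure $1$-cycle $z$ in $N$ put
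\[ \fil z=\inf\{|c| : c\text{ is a measure chain in }N,\ \partial c=z\}\in[0,\infty]. \]
A cycle carried by a ball bounds its cone, and a measure on constant paths bounds the same measure on constant triangles. In both cases $\fil z\le|z|$. Freely homotopic loops differ by the boundary of a chain of norm at most $2$.

\begin{lemma}\label{disc}
{\rm (1)} The first homology of the $\omega$-finite measure chains is $H_1^\omega(M)$.

{\rm (2)} If a singular $1$-cycle $z$ in $N$ bounds a measure chain $c$, then it bounds a singular chain of norm at most $|c|+2|z|$.

{\rm (3)} For each measure $1$-cycle $z$ in $N$ there is a finite linear combination $y$ of based loops with $|y|\le|z|$ and $\fil(z-y)=O(|z|)$.
\end{lemma}

\begin{proof}
Take a proper set of simplices of dimension at most $2$ which is closed under faces and carries the given chains. On it there is a Borel map $\sigma\mapsto s(\sigma)$ which commutes with faces, takes finitely many values on compact sets, and moves simplices as little as we like. It is defined by induction on dimension. Divide the simplices into a locally finite family of Borel sets of small diameter, on each of which $s$ is constant on every face. Choose one simplex from each set and adjust it near its boundary to have those faces.

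Embed the manifold properly in a Euclidean space and retract the linear homotopy from $\sigma$ to $s(\sigma)$. This gives a prism operator $p$ with $sz-z=\partial pz$ for $1$-cycles $z$. The chains $sc$ are singular, $|sc|\le|c|$ and $|pz|\le2|z|$. Moreover $pz$ is singular if $z$ is, and both operators preserve $\omega$-finiteness. If $z=\partial c$, then $z=\partial(sc-pz)$. This proves (1) and (2). For (3), join each vertex of $sz$ to the base point by a path. The connecting paths cancel, since $sz$ is a cycle.
\end{proof}

For an isotopy $f$ and a volume form $\mu$, let $z_\mu(f)$ be the image of $\mu$ under the map $x\mapsto(t\mapsto f_t(x))$. Then $\partial z_\mu(f)=f_*\mu-\mu$. If $\tau_x$ is the triangle $(s,t)\mapsto g_sf_t(x)$, $0\le s\le t\le1$, then
\begin{equation}\label{prod}
z_\mu(f)+z_{f_*\mu}(g)-z_\mu(gf)=\partial(\tau_*\mu).
\end{equation}
Similarly, a homotopy of isotopies assigns a square to each $x$, and changes $z_\mu(f)$ by the boundary of a chain with at most four triangles for each $x$. On $N$ these $2$-chains have norm $O(\mu(N))$. On $M$, with $\mu=\omega$, all these chains are $\omega$-finite, since the points $x$ whose simplices meet an $\omega$-finite region $C$ lie in the union of $C$ and a compact set. Thus
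\[ \Phi^\omega(f)=[z_\omega(f)]\in H_1^\omega(M) \]
defines a homomorphism on $\G(M;\omega)$.

A $1$-cycle pairs with compactly supported closed $1$-forms $\alpha$. If $f$ is generated by divergence-free fields $X_t$, then
\[ \langle\alpha,z_\omega(f)\rangle=\int_0^1\!\!\int\alpha\wedge\iota_{X_t}\omega\,dt . \]
So ${\rm Flux}$ is the composition of $\Phi^\omega$ with the natural map
\[ H_1^\omega(M)\to H_1^{lf}(M;\R)=H^1_c(M;\R)^*=H^{n-1}(M;\R). \]
The same formula shows that $f\in\G(N;\omega)$ has zero flux if $z_\omega(f)$ bounds in $N$. An $\omega$-finite cycle $z$ in $M$ has the \emph{charge}
\[ E_C\mapsto\int\big(1_C(\sigma(1))-1_C(\sigma(0))\big)\,dz(\sigma). \]
If $\omega(C)<\infty$, the two terms are separately integrable and cancel. Hence the charge lies in $\mathcal S(M;\omega)$. The charge of $z_\omega(f)$ is $c^\omega_f$, and boundaries have charge zero.

Given a proper set of simplices, we can pass to a subsequence of an exhaustion so that
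\begin{itemize}
\item[(E3)] each simplex in the set meets at most one of the hypersurfaces $\partial L_k$.
\end{itemize}
Fix $w\ge1$ and let $P$ run over the components of the shells $M[k-w,k+w]$, $k\in\mathbb Z$. Numbers $t_P\ge0$ are \emph{summable} if $\sum_{P\cap C\ne\emptyset}t_P<\infty$ for each $\omega$-finite region $C$. Each point lies in at most $2w+1$ shells, and all but finitely many $P$ meeting $C$ lie in $C$. Therefore the volumes $\omega(P)$ are summable, and so are the norms of the restrictions of an $\omega$-finite chain to the simplices contained in $P$. Conversely, a sum of chains $c_P$ in $P$ with summable norms is $\omega$-finite.

\section{Volume transfer in compact manifolds}

\subsection{Transfer along graphs} \mbox{}

For $f\in\G(N;\mu)$, let $\|f\|_\mu\in[0,\infty]$ be the least number of elementary elements of $\G(N;\mu)$ with product $f$. We write $f:\mu\to\mu'$ if $f\in\G(N)$ and $f_*\mu=\mu'$. The \emph{distance} between $f,g:\mu\to\mu'$ is $\|f^{-1}g\|_\mu$. It is invariant under composition on either side. Hence the distance between two compositions through the same forms is at most the sum of the distances between their factors.

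A graph means a finite graph smoothly embedded in $\Int N$.

\begin{lemma}\label{approx}
Suppose $V$ is the interior of a ball, $\theta\in\G(V)$, $F$ is a graph and $U$ is an open neighborhood of $\theta(F)$. For any volume form $\mu$ there is $\theta'\in\G(V;\mu)$ with $\theta'(F)\subset U$.
\end{lemma}

\begin{proof}
Put $U'=\theta^{-1}(U)\cap V$. Since $F$ has measure zero, there is a volume form $\mu'$, equal to $\mu$ near $F$, such that $\mu'-\theta^*\mu$ has compact support in $U'$ and integral zero on each component. The set $V-F$ is connected. Moser's theorem gives $a\in\G(U')$ and $b\in\G(V-F)$ with $a^*\theta^*\mu=\mu'$ and $b^*\mu'=\mu$. Take $\theta'=\theta ab$.
\end{proof}

Let $H$ be a regular neighborhood of a graph $\Gamma$, with a $0$-handle for each vertex and a $1$-handle for each edge. In the interior of the $0$-handle at $x$ choose a ball $A_x$ centered at $x$, and put $A=\bigcup A_x$. Subgraphs of $\Gamma$ are understood to include all vertices. For a subgraph $F$, let $H(F)$ be the interior of the union of its handles. If $F$ is a forest, all elements of $\G(H(F))$ are elementary. Thus any two elements $\mu\to\mu'$ of $\G(H(F))$ have distance at most $1$.

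\begin{lemma}\label{null}
Suppose $F_1,\dots,F_s$ are forests in a subgraph $\Gamma_0$ all of whose loops are contractible in $N$. Suppose $\mu_0,\dots,\mu_s=\mu_0$ are volume forms which agree outside $A$, and $g_j:\mu_{j-1}\to\mu_j$ lies in $\G(H(F_j))$. Then
\[ \|g_s\cdots g_1\|_{\mu_0}\le s(2r+1)+1. \]
\end{lemma}

\begin{proof}
Let $F_0$ be a maximal forest of $\Gamma_0$. It suffices to find, within distance $2r+1$ of $g_j$, an element $\mu_{j-1}\to\mu_j$ of $\G(H(F_0))$. Write $F=F_j$.

Some element of $\G(H(F))$ shrinks $F\cup A$ into the interiors of the $0$-handles. The trajectories of the vertices lie in $H(\Gamma_0)$, so they are homotopic in $N$ to paths in $H(F_0)$. Lemma~\ref{ext} with $U=H(F_0)$ yields $\theta\in\G(\Int N-A)$ with $\theta(F)\subset H(F_0)$.

By Proposition~\ref{smooth} for $N-\Int A$, we have $\theta=\theta_r\cdots\theta_1$, where each $\theta_i$ is supported in a ball disjoint from $A$. Put $U_r=H(F_0)$ and $U_{i-1}=\theta_i^{-1}(U_i)$. Lemma~\ref{approx} gives inductively $\mu_0$-preserving elements $\theta_i'$, supported in the same balls, with $\theta_i'\cdots\theta_1'(F)\subset U_i$. They preserve all the forms $\mu_j$. Put $\theta'=\theta_r'\cdots\theta_1'$.

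The open set $H(F)\cap\theta'^{-1}(H(F_0))$ contains $F\cup A$, and $\mu_j-\mu_{j-1}$ has integral zero on each component of $F\cup A$. So there is $g:\mu_{j-1}\to\mu_j$ supported in this open set. Its distance from $g_j$ is at most $1$. Its distance from $\theta'g\theta'^{-1}\in\G(H(F_0))$ is
\[ \|(g^{-1}\theta'g)\theta'^{-1}\|_{\mu_{j-1}}\le\|\theta'\|_{\mu_j}+\|\theta'\|_{\mu_{j-1}}\le2r.\qedhere \]
\end{proof}

\subsection{Main factorization theorem} \mbox{}

Part (2) of the next theorem says that $f$ has a bounded factorization once an extra volume comparable to $\omega(N)+\fil z_\omega(f)$ is supplied.

\begin{theorem}\label{fact}
Suppose $\omega$ is a volume form on $N$, $v=\omega(N)$ and $f\in\G(N;\omega)$.
\begin{itemize}
\item[(1)] If $N$ is simply connected, then $\|f\|_\omega=O(1)$.
\item[(2)] If $\lambda=\fil z_\omega(f)<\infty$, then there exist a regular neighborhood $K\subset\Int N$ of a graph, an element $g\in\G(\Int K;\omega)$ and a volume form $\omega'\ge\omega$ such that
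\begin{itemize}
\item[(i)] $\omega'=\omega$ near $K\cup\partial N$ and $\omega'(N)=O(v+\lambda)$,
\item[(ii)] $\|fg^{-1}\|_\omega=O(1)$ and $\|g\|_{\omega'}=O(1)$.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{proof}
{\bf [1]} \emph{Discretizing the mass.} By Proposition~\ref{smooth}, $f=f_r\cdots f_1$, where the isotopy $f_j$ has compact support $S_j$ in the interior $V_j$ of a ball. Put $\mu_0=\omega$ and $\mu_j=(f_j)_*\mu_{j-1}$, so that $\mu_r=\omega$. Fix a Riemannian metric, and take $\e>0$ such that the $(n+3)\e$-neighborhood of $S_j$ lies in $V_j$ for all $j$.

Choose a colored cover of $S=\bigcup S_j$ by balls $E_x$ of diameter less than $\e$ which meet $S$, indexed by their distinct centers $x\in X$. Choose functions $\rho_x\ge0$ supported in $\Int E_x$ such that $\rho=\sum\rho_x$ is at most $1$ and equals $1$ on $S$. Take a volume form $\nu_0$ smaller than every $\mu_j$, and put $\nu=(1-\rho)\omega+\rho\nu_0$. Then
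\begin{equation}\label{split}
\mu_j=\nu+\sum_{x\in X}\rho_x(\mu_j-\nu_0).
\end{equation}
Let $m_j(x)=\int\rho_x(\mu_j-\nu_0)\ge0$, and regard $m_j$ as a $0$-chain. The difference $m_j-m_{j-1}$ has sum zero and is supported in $X_j=\{x\mid E_x\cap S_j\ne\emptyset\}$.

Join a new point $o_j\in V_j$ to each $x\in X_j$ by an arc $[o_j,x]$ in $V_j$. Since $n\ge3$, we may assume that all these arcs, for all $j$, meet only in common end points. The arcs from $o_j$ form a tree $T_j$, which carries the chain
\[ \zeta_j=\sum_{x\in X_j}\big(m_j(x)-m_{j-1}(x)\big)[o_j,x],\qquad\partial\zeta_j=m_j-m_{j-1},\qquad|\zeta_j|\le2v. \]
We claim that
\begin{equation}\label{compare}
\textstyle\fil\big(z_\omega(f)-\sum_j\zeta_j\big)=O(v).
\end{equation}
Let $w_j$ be the part of $z_{\mu_{j-1}}(f_j)$ formed by the trajectories in $S_j$. The rest consists of constant paths, so \eqref{prod} gives $\fil(z_\omega(f)-\sum w_j)=O(v)$. Let $u_j$ be the sum over $x$ of the radial cones in $E_x$ on the measures $\rho_x(\mu_j-\nu_0)$. Then $\partial u_j=\mu_j-\nu-m_j$ and $u_r=u_0$. The chain $w_j-\zeta_j-(u_j-u_{j-1})$ is a cycle of norm $O(v)$ in $V_j$. Coning these cycles and summing over $j$ proves \eqref{compare}.

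{\bf [2]} \emph{Choice of a graph.} In case (1), let $\Gamma=\bigcup T_j$.

In case (2), \eqref{compare} and Lemma~\ref{disc}\,(2) give a singular chain $c$ with $\partial c=\sum\zeta_j$ and $|c|=O(v+\lambda)$. The simplices of $c$, the arcs $[o_j,x]$ and their faces form a finite $\Delta$-complex with a map to $N$. Subdivide it barycentrically four times. The result is a union of three subcomplexes, each a disjoint union of cones. Indeed, the second subdivision is simplicial, the vertices of the third have three types, and we take their closed stars in the fourth. Accordingly $c=c_1+c_2+c_3$ after subdivision. The cycles $y_i=\partial c_i$ satisfy
\[ \textstyle\sum_j\zeta_j=y_1+y_2+y_3,\qquad|y_i|=O(v+\lambda). \]
Deform the map to $N$, relative to $\bigcup T_j$, so that it embeds the $1$-skeleton in $\Int N$. Each $y_i$ is then carried by a subgraph all of whose loops are contractible in $N$.

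Finally, orient each edge and cut it into a first, a second and a third part. Let $\Gamma$ be the resulting graph and $F^a$ the subgraph formed by all the $a$-th parts. The union of any two of $F^1,F^2,F^3$ is a forest.

{\bf [3]} \emph{Concentrating the mass.} Choose $H$ and $A$ for $\Gamma$ as in Section 3.1. Let $K'\subset\Int H$ be a regular neighborhood of $\Gamma$, so thin that $\Int A_x-K'\ne\emptyset$ for each vertex $x$. For $x\in X$ take an $n$-form $\eta_x\ge0$ of integral $1$, supported in a small ball about $x$ in $\Int(K'\cap A_x\cap E_x)$. Put
\[ \textstyle\mu_j'=\nu+\sum_{x\in X}m_j(x)\eta_x . \]
We show that there is $e:\omega\to\mu_0'$ such that $efe^{-1}=f_r'\cdots f_1'$, with $f_j':\mu_{j-1}'\to\mu_j'$ in $\G(V_j)$.

In \eqref{split}, replace $\rho_x(\mu_j-\nu_0)$ by $m_j(x)\eta_x$, one color at a time. All intermediate forms are positive. By Moser's theorem the replacement for one color is effected by an element $e_j$ supported in the balls of that color. On each ball, make the choice depend only on the restrictions of the old and new forms to the ball. Then $e_r=e_0$. Moreover $e_j=e_{j-1}$ on every ball disjoint from $\bigcup_{x\in X_j}E_x$, so $e_je_{j-1}^{-1}$ is supported within $2\e$ of $S_j$. Replace $f_j$ by
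\[ e_jf_je_{j-1}^{-1}=(e_je_{j-1}^{-1})(e_{j-1}f_je_{j-1}^{-1}). \]
This conjugates the product by $e_0$. Since $e_{j-1}$ moves points by less than $\e$, the $j$-th factor is still supported in $V_j$ after all $n+1$ colors. This proves the assertion.

The tree $T_j$ and the support of $\mu_j'-\mu_{j-1}'$ lie in one component of $\Int K'\cap V_j\cap H(T_j)$. Choose $g_j:\mu_{j-1}'\to\mu_j'$ supported there. Its distance from $f_j'$ is at most $1$. Put
\[ g'=g_r\cdots g_1,\qquad g=e^{-1}g'e,\qquad K=e^{-1}(K'). \]
Then $\|fg^{-1}\|_\omega\le r$. In case (1), Lemma~\ref{null} bounds $\|g'\|_{\mu_0'}$, and the proof is complete.

{\bf [4]} \emph{Adding reservoirs.} In case (2), split each chain in the list
\[ \zeta_1,\dots,\zeta_r,\,-y_1,\,-y_2,\,-y_3 \]
into its parts in $F^1,F^2,F^3$. We obtain a list $\xi_1,\dots,\xi_s$ with $s=3r+9$ and $\sum\xi_l=0$. For each vertex $x$ put $R(x)=\sum_l|\partial\xi_l(x)|$. Then $\sum_xR(x)=O(v+\lambda)$. Choose an $n$-form $\kappa\ge0$, supported in $\Int A-K'$, with integral $R(x)$ on $A_x$. Since $g_j$ is supported in $K'$, it carries $\mu_{j-1}'+\kappa$ to $\mu_j'+\kappa$.

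For each function $m\ge0$ on the vertices, fix a volume form $\mu(m)$ which equals $\nu$ outside $A$ and gives $A_x$ the volume $\nu(A_x)+m(x)$. We may arrange that $\mu(m_j+R)=\mu_j'+\kappa$. A \emph{$\xi_l$-step} is an element $\mu(m)\to\mu(m+\partial\xi_l)$ of $\G(H(\supp\xi_l))$. Such steps exist by Moser's theorem. Starting from $m_0+R$, they can be performed in any order, because the definition of $R$ keeps all masses nonnegative.

Let $h$ be the composition of steps for $\xi_1,\dots,\xi_s$ in this order. Interchanging two consecutive terms of the list changes the composition by distance at most $1$, since both pairs of steps lie in one group $\G(H(F^a\cup F^b))$. After at most $s^2$ interchanges the terms are sorted according to $a$. The terms in each $F^a$ have sum zero, so their composition is elementary and preserves $\mu_0'+\kappa$. Hence $\|h\|_{\mu_0'+\kappa}\le s^2+3$.

Now consider $h$ in its original order. The three steps for $\zeta_j$ compose to an element $\mu_{j-1}'+\kappa\to\mu_j'+\kappa$ of $\G(H(T_j))$, which is within distance $1$ of $g_j$. The three steps for $-y_i$ compose to an element preserving $\mu_0'+\kappa$, whose norm is bounded by Lemma~\ref{null}. It follows that $\|g'\|_{\mu_0'+\kappa}=O(1)$. The form $\omega'=\omega+e^*\kappa$ has the required properties.
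\end{proof}

\subsection{Realization of cycles and reduction of supports} \mbox{}

\begin{lemma}\label{real}
For each measure $1$-cycle $y$ in $N$ there is $g\in\G(N;\omega)$ with
\[ \fil(z_\omega(g)-y)=O(\omega(N)+|y|). \]
\end{lemma}

\begin{proof}
By Lemma~\ref{disc}\,(3) and general position, we may assume that $y=\sum m_a\gamma_a$, where the $\gamma_a$ are the cores of disjoint solid tori $T_a\cong S^1\times D^{n-1}$. A bump form on $D^{n-1}$ pulls back to a closed $(n-1)$-form on $T_a$, which is $\iota_X\omega$ for a divergence-free field $X$. After scaling $X$, its flow $g_a\in\G(T_a;\omega)$ has $z_\omega(g_a)$ homologous to $m_a\gamma_a$ in $T_a$. Put $g=\prod g_a$.

It remains to see that a null-homologous cycle $z$ in a solid torus has $\fil z=O(|z|)$ (cf.\ \cite{MM}). By Lemma~\ref{disc}\,(3) we may assume that $z=\sum t_b\gamma^{p_b}$, where $\gamma$ is the core and $\sum t_bp_b=0$. For an integer $q\ge1$, the cycles $q\gamma^p-\gamma^{pq}$ and $\gamma^{pq}-p\gamma^q$ bound chains of norm $O(q)$ and $O(|p|+1)$. Summing and dividing by $q$, we get
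\[ \textstyle\fil z=O\big(|z|+q^{-1}\sum|t_b|(|p_b|+1)\big). \]
Let $q\to\infty$.
\end{proof}

The next lemma, and its use in Lemma~\ref{perfect}, follow a device of Fathi \cite{Fa}; see also \cite{Mc1}.

\begin{lemma}\label{half}
Suppose $B'\subset B$ are balls with $\omega(B')\ge\omega(B)/3$. Then each $f\in\G(B;\omega)$ is a bounded product of commutators of $\G(B;\omega)$ times an element of $\G(\Int B';\omega)$.
\end{lemma}

\begin{proof}
Normalize $\omega(B)=1$. Take a ball $A\subset\Int B$ of volume $1/4$, and a finite disjoint union $A'$ of balls in $\Int B-(A\cup f(A))$ with $\omega(A')\ge1/4$. By Lemma~\ref{ext}, $f=f_1f_2$ with $f_1\in\G(\Int B-A')$ and $f_2\in\G(\Int B-A)$. The form $(f_2)_*\omega=f_1^*\omega$ equals $\omega$ near $A\cup A'\cup\partial B$. By Moser's theorem in the connected set $\Int B-(A\cup A')$, we may assume that $f_1$ and $f_2$ preserve $\omega$.

Apply Theorem~\ref{fact}\,(1) to $B-\Int A'$ and $B-\Int A$. It shows that $f$ is a bounded product of $\omega$-preserving elements supported in balls of volume less than $3/4$. After four rounds of this argument the volumes are less than $1/3$.

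It suffices to carry each such ball $D$ into $\Int B'$ by an element of $\G(B;\omega)$. Take $\theta\in\G(B)$ with $\theta(D)\subset\Int B'$. Since $\omega(D)<\omega(B')$, there is a volume form $\omega_1$ of total volume $1$, equal to $\theta_*\omega$ near $\theta(D)$ and to $\omega$ outside a compact subset of $\Int B'$. Follow $\theta$ by an element $\theta_*\omega\to\omega_1$ supported off $\theta(D)$, and then by an element $\omega_1\to\omega$ supported in $\Int B'$.
\end{proof}

\section{Proof of Theorems 1.1 and 1.2}

\subsection{Proof of Theorem 1.1} \mbox{}

We write $\B=\B(M;\omega)$ and $z(f)=z_\omega(f)$.

\begin{lemma}\label{perfect}
The group $\B$ is perfect. In particular, $\B\subset\ker\Phi^\omega$.
\end{lemma}

\begin{proof}
Let $f=\prod f_i$, where $f_i\in\G(B_i;\omega)$ for a discrete family of balls $B_i$. Join the balls to infinity by a locally finite family of proper rays. Since $n\ge3$, each ray can be made disjoint from the other rays and balls. Thickening, we obtain a discrete family of closed sets $R_i\cong D^{n-1}\times[0,\infty)$ of finite volume with $B_i\subset\Int R_i$. Cut $R_i$ into consecutive slices $R_{i,l}$ $(l\ge0)$ of volume $2^{-l-1}\omega(R_i)$.

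Apply Lemma~\ref{half} first to a long initial segment of $R_i$, and then successively to the balls $R_{i,l}\cup R_{i,l+1}$. This gives elements $f_{i,l}\in\G(R_{i,l};\omega)$ such that $f_if_{i,0}^{-1}$ and $a_{i,l}=f_{i,l}f_{i,l+1}^{-1}$ are bounded products of commutators in the respective balls. Now
\[ f=\prod_if_if_{i,0}^{-1}\cdot\prod_{i,\ l\text{ even}}a_{i,l}\cdot\prod_{i,\ l\text{ odd}}a_{i,l}. \]
In each of the three products the balls, slightly shrunk, form a discrete family. Hence each product is a finite product of commutators of $\B$.
\end{proof}

\begin{lemma}\label{sparse}
Fix an exhaustion and integers $w\ge1$ and $q>2w$. Let $P$ run over the components of $M[k-w,k+w]$, for $k$ in one residue class modulo $q$. Suppose $h_P\in\G(P;\omega)$ and the numbers $\fil z(h_P)$, computed in $P$, are finite and summable. Then $\prod h_P\in\B$.
\end{lemma}

\begin{proof}
Theorem~\ref{fact}\,(2) gives $K_P$, $g_P$ and $\omega_P'$ for each $P$. The forms $\omega_P'$, extended by $\omega$, define a volume form $\omega'\ge\omega$ on $M$, and the volumes $\omega'(P)$ are summable. Put $g=\prod g_P$. The bounds in (ii) are independent of $P$, so
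\[ \textstyle(\prod h_P)\,g^{-1}\in\B(M;\omega),\qquad g\in\B(M;\omega'). \]

If $\omega(M)<\infty$, we make an adjustment. Each single $h_P$ lies in $\B$ by the fragmentation lemma, so we may discard finitely many $P$. The added volume is then smaller than the volume of a fixed ball lying between two of the shells. We lower $\omega'$ in that ball so that $\omega'(M)=\omega(M)$.

The manifold $M'=M-\bigcup\Int K_P$ is connected, because graphs have codimension at least $2$. For the same reason, if $\partial L_a$ misses all $K_P$, the components of $M'\cap M[a,\infty]$ are the sets $A\cap M'$, where $A$ is a component of $M[a,\infty]$. If $\omega(A)<\infty$, both forms give $A\cap M'$ finite volume, by summability. If $\omega(A)=\infty$, both give it infinite volume, since by (E2) almost every gap between the shells contributes at least $1$. Hence $\omega$ and $\omega'$ have the same total volume and the same ends of finite volume on $M'$.

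Theorem~\ref{ya}\,(1) gives an isotopy $\psi$ of $M'$, relative to $\partial M'$, with $\psi_*\omega=\omega'$. Modify it in a thin collar so that it is the identity near $\partial M'$. The form $\psi^*\omega'-\omega$ is then supported in the interior of the collar, with integral zero on each of its compact components, and Moser's theorem removes it. Extended by the identity, $\psi$ is an element of $\G(M)$ which commutes with $g$. Therefore $g=\psi^{-1}g\psi\in\B(M;\omega)$.
\end{proof}

\begin{lemma}\label{cut}
Suppose an isotopy $f$ represents an element of $\G(M;\omega)$ with $c^\omega_f=0$, and its trajectories satisfy {\rm (E3)}. Then, as isotopies,
\[ \textstyle f=f'f'',\qquad f'=\prod_{i\ge1}f_{4i},\qquad f''=\prod_{i\ge1}f_{4i-2}, \]
where $f_k$ represents an element of $\G(M[k-2,k+2];\omega)$.
\end{lemma}

\begin{proof}
Let $a=4i$. Multiply the generating vector field of $f$ by a function equal to $1$ on $M[a-1,a+1]$ and supported in $\Int M[a-2,a+2]$. By (E3) the resulting isotopy $g$ agrees with $f$ near $\partial L_a$. The form $\beta=g^*\omega-\omega$ is supported in
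\[ U=\Int M[a-2,a]\cup\Int M[a,a+2]. \]
If $A$ is a component of $M[a,\infty]$, then $g(A)=f(A)$ and $\int_A\beta=-c^\omega_f(E_A)=0$. If $A$ is a component of $M[a-2,\infty]$, then $g(A)=A$ and again $\int_A\beta=0$. By (E1), $\beta$ has integral zero on each component of $U$. So there is an isotopy $b$ supported in $U$ such that $f_a=gb$ preserves $\omega$ at time one. The isotopy $f''=f'^{-1}f$ is the identity near each $\partial L_{4i}$, and hence has the stated form.
\end{proof}

\begin{proof}[\bf Proof of Theorem 1.1\,(1)]
Let $z=\sum m_\sigma\sigma$ be an $\omega$-finite singular cycle. By Theorem~\ref{ya}\,(2) we may assume that its charge is zero. Choose an exhaustion satisfying (E3) for the simplices of $z$. Let $z_k$ be the part of $z$ formed by the paths starting in $L_k-L_{k-1}$. The $0$-chain
\[ \textstyle b_k=\partial\sum_{l\le k}z_l=-\partial\sum_{l>k}z_l \]
is carried by $M[k-1,k+1]$. For a component $A$ of $M[k-1,\infty]$, the sum of its coefficients in $A$ is the charge of $z$ on $E_A$, which is zero. By (E1), $b_k=\partial e_k$ for a chain $e_k$ in $M[k-1,k+1]$ whose norm on each component is at most that of $b_k$. These norms are summable, since every $b_k$ is dominated by the $\omega$-finite chain $\sum|m_\sigma|(\sigma(0)+\sigma(1))$. Thus
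\begin{equation}\label{cycles}
\textstyle z=\sum_ky_k,\qquad y_k=z_k+e_{k-1}-e_k,
\end{equation}
where $y_k$ is a cycle in $M[k-2,k+2]$ and the norms on the components are summable.

Applying Lemma~\ref{real} on each component, we obtain $g_k\in\G(M[k-2,k+2];\omega)$ such that $\sum_k(z(g_k)-y_k)$ bounds an $\omega$-finite chain. Then $\Phi^\omega$ sends $\prod_{j=1}^4\prod_{k\equiv j\ (4)}g_k$ to $[z]$.
\end{proof}

\begin{proof}[\bf Proof of Theorem 1.1\,(2)]
By Lemma~\ref{perfect} it remains to show that $\ker\Phi^\omega\subset\B$. Suppose $z(f)=\partial c$ for an $\omega$-finite measure chain $c$. Then $c^\omega_f=0$. Choose an exhaustion satisfying (E3) for the trajectories of $f$ and the simplices of $c$.

{\bf [1]} Consider sequences $(a_k)$ with $a_k\in\G(M[k-10,k+10];\omega)$ and $a_k=id$ for $k\le0$. Put $a^{(j)}=\prod_{k\equiv j\ (100)}a_k$. For two such sequences, $a^{(i)}$ and $b^{(j)}$ commute modulo $\B$. Indeed, either their supports are disjoint, or both are supported in the shells $M[k-30,k+30]$ with $k\equiv i$. In the second case their commutator restricts to a commutator $h_P$ on each component $P$. By \eqref{prod} we have $\fil z(h_P)=O(\omega(P))$, and Lemma~\ref{sparse} applies. It follows that
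\[ \Sigma(a_k)=a^{(1)}\cdots a^{(100)}\ \in\ \G(M;\omega)/\B \]
is a homomorphism with abelian image.

{\bf [2]} Take $f_k$ from Lemma~\ref{cut}, with $f_k=id$ for the other indices. By [1], the class of $f$ modulo $\B$ is $\Sigma(f_k)$. Apply \eqref{prod} to $f=f'f''$ and fill the constant paths. This gives $\sum_kz(f_k)=\partial c'$, where $c'$ is $\omega$-finite and each of its simplices lies in some $M[a,a+8]$. Let $c_k$ be the part of $c'$ formed by the simplices with first vertex in $L_k-L_{k-1}$. Then $d_k=z(f_k)-\partial c_k$ is a cycle in $M[k-9,k+9]$, and $\sum d_k=0$. Hence
\[ \textstyle y_k=\sum_{l\le k}d_l=-\sum_{l>k}d_l \]
is also a cycle in $M[k-9,k+9]$. Every $y_k$ is dominated by the sum of the variation measures of the $d_l$, which is $\omega$-finite. So the norms of the $y_k$ on the components of these shells are summable.

{\bf [3]} Apply Lemma~\ref{real} to $y_k$ on each component to obtain $g_k\in\G(M[k-9,k+9];\omega)$, with $g_k=id$ for $k\le0$. Put
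\[ h_k=f_k\,g_k^{-1}g_{k-1}\ \in\ \G(M[k-10,k+10];\omega). \]
The products $\Sigma(g_k)$ and $\Sigma(g_{k-1})$ have the same factors, so $\Sigma(h_k)=\Sigma(f_k)$. By \eqref{prod} and Lemma~\ref{real}, the cycles $z(h_k)$ differ from
\[ z(f_k)-y_k+y_{k-1}=\partial c_k \]
by boundaries of chains in $M[k-10,k+10]$ whose norms on the components $P$ are summable. The norms of the $c_k$ are summable as well. Hence so are the numbers $\fil z(h_k|_P)$. By Lemma~\ref{sparse} each $h^{(j)}$ lies in $\B$. Therefore $f\in\B$.
\end{proof}

\begin{proof}[\bf Proof of Corollary 1.1]
(1) By Theorem~\ref{main} it suffices to show that $H_1^\omega(M)\to H_1^{lf}(M;\R)$ is injective.

Suppose a loop $\gamma_0$ extends to a proper cylinder $(\gamma_t)_{t\ge0}$. The cycle $\gamma_l^{2^l}-\frac12\gamma_{l+1}^{2^{l+1}}$ bounds a chain of norm at most $3$ in the part $l\le t\le l+1$. Summing with weights $2^{-l}$, we see that $\gamma_0$ bounds a locally finite chain of norm at most $6$ in the cylinder.

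Let $z$ be an $\omega$-finite cycle which bounds a locally finite chain. Its charge is zero. By \eqref{cycles} and Lemma~\ref{disc}\,(3), we may assume that $z$ is an $\omega$-finite combination of loops. Let $A_1,A_2,\dots$ be the maximal sets among the components of finite volume of the $M[a,\infty]$, $a\ge0$. They form a discrete family, and each $\omega$-finite region is covered by a compact set and finitely many of them.

By (S), all but finitely many loops of $z$ in $A_i$ extend to proper cylinders in $A_i$. Choose each cylinder in $M[a,\infty]$ with $a$ as large as possible. By (S) again, the cylinders form a locally finite family. So these loops together bound an $\omega$-finite chain, and we may assume that only finitely many loops of $z$ meet each $A_i$.

Now write $z=\partial c$ with $c$ locally finite. Let $c_i$ be the part of $c$ lying in $A_i$ outside a large compact set. Then $\partial c_i$ is a finite cycle, homologous in $A_i$ to a combination of loops to which (S) applies. Hence it bounds a locally finite chain $c_i'$ of finite norm in $A_i$. The chain $c+\sum_i(c_i'-c_i)$ is $\omega$-finite and has boundary $z$.

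(2) If $H^1(M;\R)=0$, each compactly supported closed $1$-form is the differential of a function which is locally constant outside a compact set. So the flux vanishes exactly when the end charge does. The assertion follows from (1) and Theorem~\ref{ya}\,(2).
\end{proof}

\subsection{Proof of Theorem 1.2} \mbox{}

A homogeneous quasimorphism on a group is a real function $q$ with $q(g^p)=p\,q(g)$ whose defect $\sup|q(gh)-q(g)-q(h)|$ is finite. It is invariant under conjugation. We use the following case of the counting construction of M.~Bestvina and K.~Fujiwara \cite{BF}. Suppose a group acts on a tree so that the stabilizers of distinct edges intersect trivially, and a subgroup $\Lambda$ contains two hyperbolic elements with no common fixed end. Then the group has a homogeneous quasimorphism which vanishes on all vertex stabilizers but not on $\Lambda$.

\begin{proof}[\bf Proof of Theorem 1.2]
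(1) The manifold $M$ has one end and $H^1(M;\R)=0$. So $\mathcal S(M;\omega)=0$ and Corollary~\ref{flux}\,(2) applies.

(2) Write $M=W_0\cup W_1\cup\cdots$, where consecutive pieces meet in a connected hypersurface $S_j=W_j\cap W_{j+1}$. For the Whitehead manifold, $W_0$ is a solid torus and the other pieces are exteriors of the Whitehead link. For the connected sum, $W_0$ is a ball and the other pieces are copies of $X$ with two holes. For $j\ge1$ put
\[ U_j^-=W_1\cup\dots\cup W_j,\qquad U_j^+=W_{j+1}\cup W_{j+2}\cup\cdots,\qquad U=U_j^-\cup U_j^+. \]

The group $\pi_1U$ splits along $S_j$, and distinct edges of the Bass--Serre tree have trivially intersecting stabilizers. This is clear for spheres. In the Whitehead case the pieces are hyperbolic, so their boundary tori are incompressible and their peripheral subgroups form a malnormal family. This gives the assertion for the splitting along all the tori, and it persists when the other edges are collapsed. The subgroup $\pi_1(W_j\cup W_{j+1})$ satisfies the hypothesis on $\Lambda$, since $\pi_1S_j$ has index at least $3$ in both of its factors. We obtain a homogeneous quasimorphism $q_j$ on $\pi_1U$, of defect at most $1$, which vanishes on $\pi_1U_j^\pm$, and a loop $\gamma_j$ in $W_j\cup W_{j+1}$ with $q_j(\gamma_j)\ne0$.

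Take a base point in $S_j$. Join it to each $x\in U$ by a path $b_x$ which lies in $U_j^\pm$ if $x$ does. Put $\hat q_j(\sigma)=q_j(b_{\sigma(0)}\,\sigma\,b_{\sigma(1)}^{-1})$ for paths $\sigma$ in $U$, and $\hat q_j(\sigma)=0$ for other paths. This cochain vanishes on paths which miss $S_j$, so it can be evaluated on locally finite singular chains.

Suppose $z=\partial c$, where $c$ is a locally finite singular chain with $|c|<\infty$. The coboundary of $\hat q_j$ has absolute value at most $1$ on triangles in $U$. The finitely many other triangles of $c$ miss $S_j$ for large $j$. So $|\hat q_j(z)|\le|c|$ for large $j$, and we obtain a homomorphism
\[ I:H_1^\omega(M)\to\R^{\mathbb N}/\ell^\infty,\qquad I[z]=(\hat q_j(z))_j. \]
It is surjective. Given $(t_j)$, choose integers $p_j$ so large that $m_j=t_j/(p_jq_j(\gamma_j))$ satisfies $|m_j|\le2^{-j}$. The cycle $z=\sum m_j\gamma_j^{p_j}$ is $\omega$-finite. Since $\gamma_i$ lies in $U_j^-$ or $U_j^+$ for $i\ne j$, we have $\hat q_j(z)=t_j$.

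By Theorem~\ref{main}\,(1), it remains to see that $I\Phi^\omega$ vanishes on loops of diffeomorphisms. For such a loop the trajectories are closed, and Lemma~\ref{disc} replaces them by nearby loops. All but finitely many of these are freely homotopic in $U$ to trajectories arbitrarily far out, as one sees by moving the initial point. Every $\hat q_j$ vanishes on them. The remaining loops miss $S_j$ for large $j$.
\end{proof}

\section*{Appendix}

We prove Proposition~\ref{smooth}. The use of skeleta and of displacement follows \cite{BIP,Ts1}. In the middle dimension we perform all finger moves before all Whitney moves, a standard device in the study of isotopies of $4$-manifolds (cf.\ \cite{Qu}).

We use the usual fragmentation lemma in two forms. Any element of $\G(U)$ is a finite product of elements supported in balls in $U$. A sufficiently $C^1$-small isotopy supported in a given compact set is a product of $n+1$ elementary elements, one for each color of a colored cover.

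Call an element of $\G(N)$ \emph{thin} if it lies in $\G(\Int H)$ for a compact handlebody $H\subset\Int N$ whose handles have index less than $n/2$.

\begin{lemA1}
A thin element is a product of $2n+3$ elementary elements.
\end{lemA1}

\begin{proof}
Write $f=u_1\cdots u_s$, with each $u_i$ supported in a ball in $\Int H$. The handlebody $H$ can be isotoped into any neighborhood of its spine $L$, a compact finite union of submanifolds of dimension less than $n/2$.

Choose finitely many vector fields spanning the tangent spaces of $N$ along $L$. Let $\varphi$ be the composition of their flows for times $t=(t_a)$. For $x\in L$ and $1\le i\le s$, the map $t\mapsto\varphi^i(x)$ is a submersion near $t=0$. By Sard's theorem, the sets $\varphi^i(L)$ $(0\le i\le s)$ are disjoint for almost all small $t$. Fix such a $t$. After conjugating $f$, we may assume that the sets $\varphi^i(H)$ are disjoint. Then
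\[ f=(a\varphi a^{-1})\,\varphi^{-1}\prod_{i=1}^s\varphi^iu_i\varphi^{-i},\qquad\text{where}\quad a=\prod_{i=0}^{s-1}\varphi^i(u_{i+1}\cdots u_s)\varphi^{-i}. \]
The product of the $\varphi^iu_i\varphi^{-i}$ is elementary, and $\varphi$ is a product of $n+1$ elementary elements.
\end{proof}

Let $W\subset\Int N$ be open. Let $P$ and $Q$ be closed subsets of $W$, each a union of open simplices of a smooth triangulation of $\Int N$. We consider two cases:
\begin{itemize}
\item[(a)] $\dim P+\dim Q=n-1$ and $P\cap Q=\emptyset$;
\item[(b)] $P$ and $Q$ are transverse submanifolds of dimension $n/2$.
\end{itemize}
In case (a), ``transverse'' means disjoint, and $\G_P=\G(W-P)$. In case (b), $\G_P$ consists of the classes of isotopies with compact support in $W$ which preserve $P$. Define $\G_Q$ in the same way. Let $\mathcal T$ be the set of $f\in\G(W)$ such that $f(P)$ is transverse to $Q$.

\begin{lemA2}
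Each $f\in\mathcal T$ has the form $d^{-1}gbh$, where $b$ and $d$ are thin, $g\in\G_Q$ and $h\in\G_P$.
\end{lemA2}

\begin{proof}
{\bf [1]} A \emph{chamber} is a class of elements of $\mathcal T$ connected by compactly supported smooth paths in $\mathcal T$. The chambers are the double cosets $\G_Qf\G_P$. Indeed, let $f_t$ be a path in $\mathcal T$ with generating field $X_t$. By transversality and a partition of unity, $X_t=Y_t+Z_t$, where $Y_t$ is tangent to $Q$ and $Z_t$ is tangent to $f_t(P)$. In case (a) these fields vanish near the respective sets. If $g_t$ is the flow of $Y_t$, then $f_t^{-1}g_tf_0$ is the flow of $-f_t^*Z_t$. Hence $f_1\in\G_Qf_0\G_P$.

A \emph{finger} at $f\in\mathcal T$ consists of an embedded arc $\alpha\subset W$ and a smooth family $b_\e\in\G(W)$ $(0<\e\le1)$ such that
\begin{itemize}
\item[(i)] $b_\e f\in\mathcal T$ for all $\e$,
\item[(ii)] $b_\e\in\G(U)$ for any given neighborhood $U$ of $\alpha$ when $\e$ is small,
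\item[(iii)] $\alpha$ meets $f(P)\cup Q$ in finitely many points and misses $f(P)\cap Q$.
\end{itemize}
We then draw an arrow from the chamber of $f$ to that of the elements $b_\e f$. Conjugation by $g\in\G_Q$ turns a finger at $f$ into a finger at $gfh$, for any $h\in\G_P$. So an arrow is realized by a finger at every element of its initial chamber.

{\bf [2]} Any two chambers are joined by a chain of arrows, if directions are ignored. A generic path leaves $\mathcal T$ at finitely many times. At each of these there is a single crossing of top-dimensional simplices in case (a), or a single quadratic tangency in case (b), passed with nonzero speed. If $f_*$ is the element at that time, there are local coordinates $(s,y,u,v)$, with $s,y\in\R$, in which
\[ Q=\{y=0,\ u=0\},\qquad f_*(P)=\{y=s^2,\ v=0\}. \]
In case (a) the coordinate $s$ is absent and is read as $0$. After rescaling, the chart contains $\{|y|\le2,\ |(s,u,v)|\le1\}$.

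Let $\chi(y)$ equal $1$ on $[-1,1]$ and have support in $(-2,2)$. Let $\rho$ be a nonincreasing function on $[0,\infty)$, equal to $1$ near $0$ and to $0$ on $[1/2,\infty)$. Put $\rho_\e=\rho(|(s,u,v)|/\e)$. For a function $a(s,u,v)$, let $T[a]$ be the flow of $a\chi\,\partial_y$ up to time one. In the two-parameter family $T[\delta\rho_1]f_t$, the nontransverse elements near $f_*$ form a curve transverse to both axes. Hence the chambers on the two sides of $f_*$ are those of $T[\pm\delta\rho_1]f_*$, for small $\delta>0$.

Put $f=T[\delta\rho_1]f_*$ and $b_\e=T[-2\delta\rho_\e]$, and let $\alpha$ be the segment $|y|\le2$ of the $y$-axis. The points of $b_\e f(P)\cap Q$ in the chart correspond to the zeros of
\[ p(s)=s^2+\delta\rho(|s|)-2\delta\rho(|s|/\e). \]
Since $p(0)=-\delta$, there are none in case (a). In case (b), a zero satisfies $0<s^2\le\delta$. There $\rho(|s|)=1$ and $sp'(s)>0$, so the intersection is transverse. Thus $(\alpha,b_\e)$ is a finger, and $b_1f=T[-\delta\rho_1]f_*$. In case (a) we may also change the sign of $\delta$, so that there are arrows in both directions.

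{\bf [3]} In case (b), for any arrows $\mathcal C\to\mathcal C_1$ and $\mathcal C\to\mathcal C_2$ there is a chamber $\mathcal C_3$ with arrows $\mathcal C_1\to\mathcal C_3$ and $\mathcal C_2\to\mathcal C_3$. Realize the given arrows by fingers $(\alpha,b_\e)$ and $(\alpha',b'_\e)$ at the same $f$. An isotopy preserving both $f(P)$ and $Q$ moves $\alpha'$ off $\alpha$. Namely, first slide the finitely many points of $\alpha'$ on $f(P)\cup Q$ off $\alpha$, and then use general position in the complement, where $n\ge3$. Conjugating the second finger by this isotopy does not change its arrow.

For small $\e$ and $\e'$, the supports of $b_\e$ and $b'_{\e'}$ are now disjoint. Since transversality is a local condition, the elements $b_\e b'_{\e'}f=b'_{\e'}b_\e f$ lie in $\mathcal T$. They lie in one chamber, which is the required $\mathcal C_3$.

{\bf [4]} By [2], [3] and induction on the length of a chain, there are directed paths from the chambers of $id$ and of the given $f$ to a common chamber. Realize the arrows of each path one after another, starting from $id$ and from $f$. The union of an arc and a handlebody with indices at most $1$ lies in the interior of another such handlebody. To see this, enlarge the handlebody so that its boundary is transverse to the arc, and thicken the subarcs outside it. So, taking $\e$ small at each stage, we obtain thin elements $b$ and $d$ such that $b$ and $df$ lie in the same chamber. By [1], $df=gbh$.
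\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{smooth}]
Put $m=\lfloor n/2\rfloor$. Take two smooth triangulations of $\Int N$ in general position, with skeleta $P^i$ and $Q^i$. A compact subset of $\Int N-P^m$ lies in a finite union of dual handles of index at most $n-m-1<n/2$. So all elements of $\G(\Int N-P^m)$ are thin, and likewise for $Q^m$.

Before each use of Lemma A.2, we perturb the element in question into $\mathcal T$ by a small isotopy with compact support in $W$. This costs $n+1$ elementary factors.

If $n$ is odd, Lemma A.2 for $(P^m,Q^m)$ gives four thin factors. If $n$ is even, we use the lemma three times. The pair $(P^{m-1},Q^m)$ gives three thin factors and an element of $\G(W_1)$, where $W_1=\Int N-P^{m-1}$. In $W_1$, the pair $(Q^{m-1},P^m-P^{m-1})$ gives three thin factors and an element of $\G(W_2)$, where $W_2=W_1-Q^{m-1}$. In $W_2$, case (b) applies to $P=P^m-P^{m-1}$ and $Q=Q^m-Q^{m-1}$. It gives two thin factors, an element of $\G_P$ and an element of $\G_Q$.

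For an element of $\G_P$, cut off its generating field to disjoint tubular neighborhoods of the open simplices of $P$. The resulting isotopy is elementary and agrees with the given one near $P$. The remaining factor lies in $\G(\Int N-P^m)$ and is thin. The same argument applies to $\G_Q$. Lemma A.1 now completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AP} S.~Alpern and V.\,S.~Prasad, \emph{Typical dynamics of volume preserving homeomorphisms}, Cambridge Tracts in Math. 139, Cambridge Univ. Press, 2000.
\bibitem{Ba} A.~Banyaga, \emph{The structure of classical diffeomorphism groups}, Kluwer, 1997.
\bibitem{BF} M.~Bestvina and K.~Fujiwara, Bounded cohomology of subgroups of mapping class groups, Geom. Topol. 6 (2002), 69--89.
\bibitem{BIP} D.~Burago, S.~Ivanov and L.~Polterovich, Conjugation-invariant norms on groups of geometric origin, Adv. Stud. Pure Math. 52 (2008), 221--250.
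\bibitem{CHS} D.~Cristofaro-Gardiner, V.~Humili\`ere and S.~Seyfaddini, PFH spectral invariants on the two-sphere and the large scale geometry of Hofer's metric, arXiv:2102.04404.
\bibitem{Do} G.~Domat, Big pure mapping class groups are never perfect, Math. Res. Lett. 29 (2022).
\bibitem{Fa} A.~Fathi, Structure of the group of homeomorphisms preserving a good measure on a compact manifold, Ann. Sci. \'Ecole Norm. Sup. 13 (1980), 45--93.
\bibitem{FRY} K.~Fukui, T.~Rybicki and T.~Yagasaki, The uniform perfectness of diffeomorphism groups of open manifolds, arXiv:1905.07664.
\bibitem{GS} R.\,E.~Greene and K.~Shiohama, Diffeomorphisms and volume-preserving embeddings of noncompact manifolds, Trans. Amer. Math. Soc. 255 (1979), 403--414.
\bibitem{Gr} M.~Gromov, Volume and bounded cohomology, Publ. Math. IH\'ES 56 (1982), 5--99.
\bibitem{MM} S.~Matsumoto and S.~Morita, Bounded cohomology of certain groups of homeomorphisms, Proc. Amer. Math. Soc. 94 (1985), 539--544.
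\bibitem{Mc1} D.~McDuff, On the group of volume-preserving diffeomorphisms of $\R^n$, Trans. Amer. Math. Soc. 261 (1980), 103--113.
\bibitem{Mc2} D.~McDuff, On groups of volume preserving diffeomorphisms and foliations with transverse volume form, Proc. London Math. Soc. 43 (1981), 295--320.
\bibitem{Mo} J.~Moser, On the volume elements on a manifold, Trans. Amer. Math. Soc. 120 (1965), 286--294.
\bibitem{Po} L.~Polterovich, Floer homology, dynamics and groups, in \emph{Morse theoretic methods in nonlinear analysis and in symplectic topology}, Springer, 2006, 417--438.
\bibitem{Qu} F.~Quinn, Isotopy of $4$-manifolds, J. Differential Geom. 24 (1986), 343--372.
\bibitem{Th} W.\,P.~Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, Chapter 6.
\bibitem{Ts1} T.~Tsuboi, On the uniform perfectness of diffeomorphism groups, Adv. Stud. Pure Math. 52 (2008), 505--524.
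\bibitem{Ts2} T.~Tsuboi, On the uniform perfectness of the groups of diffeomorphisms of even-dimensional manifolds, Comment. Math. Helv. 87 (2012), 141--185.
\bibitem{Ya} T.~Yagasaki, Groups of volume-preserving diffeomorphisms of noncompact manifolds and mass flow toward ends, arXiv:0805.3552.
\end{thebibliography}

\end{document}
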